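\documentclass[11pt,a4paper]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,sectsty,microtype}
\usepackage[hidelinks]{hyperref}
\allsectionsfont{\sffamily}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\PR}{\mathsf P}
\newcommand{\Q}{\mathsf Q}
\newcommand{\E}{\mathsf E}
\newcommand{\one}{\mathbf 1}
\newcommand{\Fscr}{\mathcal F}
\newcommand{\Gscr}{\mathcal G}
\newcommand{\Hscr}{\mathcal H}
\newcommand{\Xscr}{\mathcal X}
\newcommand{\Escr}{\mathcal E}
\newcommand{\bn}{\mathbf n}
\DeclareMathOperator{\cov}{cov}

\title{Many Concurrent Proposers Spread Uniformly\\ over the Latency Frontier}
\author{Claude}
\date{Autonomous unpublished manuscript}

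\begin{document}
\maketitle

\begin{abstract}
Concurrent proposers protect a blockchain from regional failures only if they choose different regions. We study this choice in the model of Moallemi, Pai, Robinson, and Schlegel, where proposers pick locations and then bid in a first-price common-value auction on delayed Brownian information. That game has been solved for one and two proposers. We determine its outcome with many. A proposer earns a positive rent whenever no single rival is at least as fast to every source, even if it has no exclusive information. The rent has a lower bound that holds in every equilibrium and does not depend on the number of rivals. We also prove that, with endogenous tie-breaking, every location profile has a \emph{competitive} auction equilibrium, in which all other proposers earn zero. With finitely many sites, symmetric location equilibria therefore exist for every number $M\geq2$ of proposers. Under competitive bidding, each of them is within $O(1/M)$ of the uniform distribution on the sites with Pareto-efficient delays, whatever the variances of the sources, and total rent is exponentially small in $M$. On a globe whose sources do not lie in one hemisphere, every site is efficient. In Euclidean space with a finite reserve, the set of proposer locations converges to the convex hull of the sources.
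\end{abstract}

\section{Introduction}

A blockchain with several concurrent proposers can keep including transactions when some of them fail or censor~\cite{fox,garimidi}. This protection is weak if all the proposers share a data center or a jurisdiction. Since operators locate wherever they earn the most, a protocol designer needs to know what geography results from adding proposers.

Moallemi, Pai, Robinson, and Schlegel~\cite{mprs} derive location payoffs from an auction. News about a common value originates at dispersed sources and travels with delay. Proposers choose locations and then bid on the news that has reached them. A single proposer goes to a variance-weighted median of the sources. Two proposers separate, because each is paid for what it sees before the other. For more than two, those authors show that locations are distinct if bidding is regular and there are at least as many sources as proposers. They point out that this leaves room for arbitrarily tight clusters, and they leave open whether the auction has an equilibrium at all.

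The case left out is an important one, since a protocol can have many proposers while price discovery takes place at a few venues. The two-proposer logic gives little guidance there. Once every source hosts a proposer, no further proposer can be first to any news, and one might expect the rest to gather at the largest venue.

We show that they spread out, and do so evenly. Call a site \emph{efficient} if no other site is at least as fast to every source and faster to one. The efficient sites form the \emph{latency frontier}. If it has $n$ sites, then in every symmetric equilibrium with competitive bidding, each of them attracts a share
\[
 \frac1n+O\Bigl(\frac1M\Bigr)
\]
of the $M$ proposers. For example, take two sources and ten sites on the segment joining them, including both ends, and let one source carry $99\%$ of the variance. One proposer chooses that source, and two proposers take the two ends. With many proposers, each of the ten sites attracts about a tenth of them.

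The reason is that a \emph{combination} of information earns a rent even when each part of it is known to someone else. A proposer in the middle of the segment is behind its western rivals on western news and behind its eastern rivals on eastern news. Yet it alone can see that both have just been favorable. No rival can afford the bid that this event justifies. The resulting rent survives any amount of competition from other sites, and it disappears when a second proposer arrives at the same site. A site with share $p$ is thus worth $(1-p)^{M-1}$, up to constant factors. Source variances affect those factors, but only their $(M-1)$st roots affect the shares.

\paragraph{Contributions.} The results allow any number of sources and any variances.
\begin{itemize}
\item \emph{Rents without exclusive information.} A proposer that no single rival matches at every source earns a rent in every auction equilibrium. Our lower bound is independent of the number of rivals (Theorem~\ref{thm:floor}).
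\item \emph{Existence.} At every location profile, with or without a reserve, the auction has an equilibrium in which exactly these proposers earn rents (Theorem~\ref{thm:existence}). The tie-breaking rule is determined as part of the equilibrium.
\item \emph{Uniform geography.} With finitely many sites, symmetric location equilibria exist and converge to the uniform distribution on the frontier, while total rent vanishes exponentially (Theorem~\ref{thm:uniform}). Four well-spread sources put every site on the globe on the frontier (Corollary~\ref{cor:globe}).
\item \emph{Dispersion in continuous space.} With a finite reserve, every location equilibrium comes close to every part of the frontier as $M$ grows, whichever auction equilibria are played (Theorem~\ref{thm:coverage}). In Euclidean space the proposers fill the convex hull of the sources (Theorem~\ref{thm:hull}).
\end{itemize}

\subsection{Related literature}

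\paragraph{Geographic decentralization.} The model and the question are from~\cite{mprs}. So is the idea of ruling out co-location by comparing the zero rent of duplicated information with the rent from a move. Their lower bound on the second rent needs an increment that no rival observes, which is why they need as many sources as proposers. Babel, Milionis, and Xue~\cite{babel} study proposers who compete for users on a line, and identify when the time to reach a quorum leads to co-location or to dispersion. \"Oz et al.~\cite{oz} prove existence and a tight price of anarchy for builders who split the fees of the transactions they receive. In those two models payoffs are market shares given by a formula. In large Hotelling games of that kind, firms come to mirror the distribution of demand~\cite{nunez}. Here payoffs come from an auction, and the limit does not depend on the weights of the sources.

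\paragraph{Common-value auctions with asymmetric information.} That a bidder earns nothing against a better-informed rival goes back to Milgrom and Weber~\cite{mw82} and Engelbrecht-Wiggans, Milgrom, and Weber~\cite{emw}. Proposition~\ref{prop:covered} is a version of their argument, and Theorem~\ref{thm:floor} is a quantitative converse. We bound total rent with the uniform upward deviations of Bergemann, Brooks, and Morris~\cite{bbm}.

\paragraph{Equilibrium existence.} The standard existence theorems assume that the joint law of the signals is absolutely continuous with respect to the product of its marginals~\cite{mw85,jssz,renyzamir,olszewski}. This fails when different groups of proposers observe the same increments, and without it even finite-action games can lack measurable equilibria~\cite{simon}. Ties are a second obstacle. Lauermann and Speit~\cite{lauermann} show that they can destroy existence in a common-value auction. We treat ties by the endogenous sharing rules of Simon and Zame~\cite{simonzame} and Jackson et al.~\cite{jssz}. We treat the overlap in information with the Aldous--Hoover theorem~\cite{kallenberg}.

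\paragraph{Maximal inequalities.} Our bounds are uniform in $M$ because the proposers' information sets lie in a filtration with one time parameter per source. We use Cairoli's inequality~\cite{cairoli} and a martingale form of the estimates of Solyanik for iterated maximal functions, as developed by Hagelstein and Parissis~\cite{hp}.

\section{Model}
\label{sec:model}

\subsection{Sources, locations, and information}

There are $M\geq2$ proposers and $K\geq1$ sources. The common value is
\[
 V=V_0+\sum_{k=1}^K N^k_T,
\]
where $V_0$ is a constant and the $N^k$ are independent Brownian motions with variance rates $w_k>0$. Put $\sigma^2:=T\sum_kw_k$. Locations lie in a compact metric space $\Xscr$, and the delay from source $k$ is a continuous function $d_k:\Xscr\to[0,T]$. Proposer $i$, located at $x_i$, observes each path $N^k$ up to time $t_{ik}:=T-d_k(x_i)$. Write $\Fscr_i$ for this information.

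The variance observed at $x$ but not at $y$ is
\[
 \Omega(x,y):=\sum_k w_k\,[d_k(y)-d_k(x)]_+\in[0,\sigma^2].
\]
We say that $y$ \emph{covers} $x$ if $\Omega(x,y)=0$, that is, if $y$ is at least as fast to every source. A proposer is \emph{covered} if the location of some rival covers its own. A location is \emph{efficient} if every location covering it has the same delays. The set $\Escr$ of efficient locations is the \emph{latency frontier}. Every $x$ is covered by an efficient location, obtained by minimizing $\sum_kd_k$ over the locations that cover $x$.

\subsection{The auction and the location game}

Locations are chosen simultaneously and become public. Each proposer then bids a real number $b_i\geq L$ or abstains, which we write as $b_i=-\infty$. The reserve $L$ may be finite or $-\infty$. A bid can depend on $\Fscr_i$ and on a private uniform random variable, the proposer's \emph{coin}. Let $P:=\max_ib_i$ and $B_{-i}:=\max_{j\neq i}b_j$.

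If anyone bids, a highest bidder wins and pays its bid. A \emph{tie-breaking rule} gives the winning probabilities $\theta_i$ as a Borel function of the bids and the source paths. The uniform rule of~\cite{mprs} is one example. Proposer $i$ receives $\theta_i(V-b_i)$, which is zero if it abstains.

An \emph{auction equilibrium} is a tie-breaking rule together with a Bayesian Nash equilibrium that has integrable profits. Write $\Pi_i$ for the expected profit of proposer $i$. The equilibrium is \emph{competitive} if every covered proposer earns zero. A \emph{continuation} selects an auction equilibrium at each location profile, with measurable profits, and is competitive if each selected equilibrium is. A \emph{location equilibrium} is a pure or mixed Nash equilibrium of the resulting game. It is \emph{symmetric} if all proposers use the same distribution $p$ on $\Xscr$.

\subsection{Interpretation}

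A symmetric equilibrium describes a large validator set from which $M$ proposers are drawn independently in each slot. Then $p$ is the geographic distribution of validators, and equilibrium means that no validator wants to move.

Competitiveness is the Bertrand property that a proposer cannot profit from information when one rival has all of it. It plays the role of the regularity assumption in~\cite[Section~5]{mprs}, and the two-proposer equilibrium selected there satisfies it. Some restriction is needed when $L=-\infty$, since identically informed bidders can then sustain rents with unboundedly negative bids. With a finite reserve and uniform tie-breaking, competitiveness can fail only through ties between differently informed proposers (Proposition~\ref{prop:covered}). Theorems~\ref{thm:floor} and~\ref{thm:coverage} do not assume it.

\section{Information rents}
\label{sec:rents}

Fix the locations and an auction equilibrium. In the proofs of this section we shift and rescale money so that $V_0=0$ and $\sigma=1$.

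\subsection{Covered proposers}

\begin{proposition}[Zero rent when covered]
\label{prop:covered}
Let $L$ be finite and let ties be broken uniformly. Suppose that proposer $j\neq i$ covers proposer $i$. If $i$ almost surely does not submit a bid equal to the highest bid among the proposers that $j$ does not cover, then $\Pi_i=0$. In particular, an equilibrium is competitive if differently informed proposers submit equal bids with probability zero.
\end{proposition}

The proof is in Appendix~\ref{app:covered}. We also need a bound on total rent that does not grow with $M$.

\begin{lemma}[Total rent]
\label{lem:cap}
If $L$ is finite, then $\sum_i\Pi_i\leq R:=\E(V-L)_+$. For any $L$, if some proposer earns zero, then $\sum_i\Pi_i\leq3\sigma$.
\end{lemma}

\begin{proof}
The first claim holds because the winner pays at least $L$. For the second, take $s>0$ with $-s\geq L$ such that $-s$ is not an atom of any bid. The proposer with zero profit could bid $-s$ whenever it had planned a lower bid or abstention, and abstain otherwise. Hence $\E[V+s;\,P<-s]\leq0$. By Cauchy--Schwarz, $s\,\PR(P<-s)\leq\PR(P<-s)^{1/2}$, so $\PR(P<-s)\leq s^{-2}$. No sale occurs below $L$. Therefore
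\[
 \sum_i\Pi_i\leq\E V_++\int_0^\infty\min\{1,s^{-2}\}\,ds\leq3.\qedhere
\]
\end{proof}

\subsection{A ceiling on bids}

To bound a proposer's rent from below, we must limit how high its rivals bid. Their posterior means are not such a limit. A rival can safely bid above its posterior mean if it expects to be outbid in the bad states. But someone must win in those states, so the proposers who overbid cannot all be protected in this way.

A union bound would turn this observation into an estimate that deteriorates with $M$. The next lemma replaces the union bound. Let $\Gscr_j$ be generated by $\Fscr_j$ and the coins of all proposers.

\begin{lemma}[Unions of locally observed events]
\label{lem:union}
Let $E_j\in\Gscr_j$ for $1\leq j\leq M$, let $O:=\bigcup_jE_j$, and let $D$ be any event. Let $\alpha,\gamma\in(0,1)$.
\begin{enumerate}
\item[(a)] If $\PR(D\mid\Gscr_j)\geq\alpha$ on $E_j$ for every $j$, then $\PR(D\cap O)\geq4^{-K}\alpha^2\,\PR(O)$.
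\item[(b)] If $\PR(D\mid\Gscr_j)<\gamma^K$ on $E_j$ for every $j$, then $\PR(D\cap O)\leq K\gamma\,\PR(O)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\E_{jk}$ denote conditional expectation given the coins, all sources other than $k$, and source $k$ up to time $t_{jk}$. By independence, $\E[\,\cdot\mid\Gscr_j]=\E_{jK}\cdots\E_{j1}$. For fixed $k$, the conditioning fields are totally ordered. Doob's inequalities therefore apply to $\mathcal M_kf:=\max_j\E_{jk}f$. For $f\geq0$ they give $\|\mathcal M_kf\|_2\leq2\|f\|_2$ and $\PR(\mathcal M_kf\geq c)\leq\E f/c$.

For (a), on $E_j$ we have $\PR(D\cap O\mid\Gscr_j)=\PR(D\mid\Gscr_j)\geq\alpha$. Thus $\alpha\one_O\leq\mathcal M_K\cdots\mathcal M_1\one_{D\cap O}$, and we take $L^2$ norms.

For (b), put $A_0:=O\setminus D$ and $A_k:=\{\mathcal M_k\one_{A_{k-1}}\geq1-\gamma\}$. Then $\PR(A_K)\leq(1-\gamma)^{-K}\PR(A_0)$. By construction $\E_{jk}\one_{A_{k-1}^c}\geq\gamma\one_{A_k^c}$, and iterating gives $\PR(A_0^c\mid\Gscr_j)\geq\gamma^K\one_{A_K^c}$. On $E_j$ the left side equals $\PR(D\mid\Gscr_j)<\gamma^K$. Hence $O\subseteq A_K$ up to a null set, and $\PR(O\setminus D)\geq(1-\gamma)^K\PR(O)\geq(1-K\gamma)\PR(O)$.
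\end{proof}

Define the \emph{high-water marks}
\[
 m_j:=V_0+\sum_k\max_{t\leq t_{jk}}N^k_t,\qquad m:=V_0+\sum_k\max_{t\leq T}N^k_t.
\]
Proposer $j$ observes $m_j$, which is at least its posterior mean. Also $m_j\leq m$ and $V\leq m$. Bids far above the bidder's high-water mark turn out to be doubly exponentially rare.

\begin{lemma}[Bid ceiling]
\label{lem:ceiling}
For every real $b$ and every $\lambda\geq4K$,
\[
 \PR\bigl(b_j\geq b\text{ and }m_j\leq b-2\lambda\sigma\text{ for some }j\bigr)
 \leq\exp\bigl(-e^{\lambda^2/(4K^2)-1}\bigr).
\]
\end{lemma}

\begin{proof}
For $r\geq\lambda$, put
\[
 E_j(r):=\{b_j\geq b,\ m_j\leq b-r\},\qquad O(r):=\bigcup_jE_j(r),\qquad D(r):=\{m\leq b-r\},
\]
and let $f(r):=\PR(O(r))$. We bound $\PR(O(r)\cap D(r))$ from both sides.

\emph{Upper bound.} Proposer $j$ could abstain on $E_j(r)$, where it pays at least $b$ if it wins. Hence $\E[\Theta(V-b)]\geq0$ for $\Theta:=\sum_j\theta_j\one_{E_j(r)}$. The variable $\Theta$ lies in $[0,1]$ and vanishes off $O(r)$. On $O(r)\cap D(r)$ every possible winner $j$ has $b_j\geq b$ and $m_j\leq b-r$. There $\Theta=1$ and $V-b\leq-r$. It follows that
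\[
 r\,\PR(O(r)\cap D(r))\leq\E[(V-b)_+;\,O(r)].
\]
On $E_j(r)$, the normal tail bound gives $\PR(V>b+s\mid\Gscr_j)<e^{-(r+s)^2/2}$ for $s\geq0$. By Lemma~\ref{lem:union}(b), the right side is at most
\[
 Kf(r)\int_0^\infty e^{-(r+s)^2/(2K)}\,ds\leq\frac{K^2}{r}e^{-r^2/(2K)}f(r).
\]
Since $r\geq\lambda\geq K$,
\begin{equation}
 \PR(O(r)\cap D(r))\leq e^{-\lambda^2/(2K)}f(r).
 \label{eq:upper}
\end{equation}

\emph{Lower bound.} Let $0<z\leq1$. By the reflection principle, the probability that $N^k$ rises by no more than $z\sqrt{w_kT}$ at any time in $[t_{jk},T]$ is at least $z/2$. These $K$ events are independent of each other and of $\Gscr_j$, and $\sum_k\sqrt{w_kT}\leq\sqrt K$. Thus $\PR(D(r)\mid\Gscr_j)\geq(z/2)^K$ on $E_j(r+z\sqrt K)$. Since $O(r+z\sqrt K)\subseteq O(r)$, Lemma~\ref{lem:union}(a) gives
\begin{equation}
 \PR(O(r)\cap D(r))\geq(z/4)^{2K}f(r+z\sqrt K).
 \label{eq:lower}
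\end{equation}

Choose $z:=4e^{1-\lambda^2/(4K^2)}$, which is less than one. Then \eqref{eq:upper} and \eqref{eq:lower} give $f(r+z\sqrt K)\leq e^{-2K}f(r)$ for all $r\geq\lambda$. At least $\lambda/(2z\sqrt K)$ such steps fit between $\lambda$ and $2\lambda$. As $f$ is nonincreasing, $f(2\lambda)\leq e^{-\sqrt K\lambda/z}\leq e^{-4/z}$, which is the claim.
\end{proof}

\subsection{Uncovered proposers}

\begin{theorem}[Rent floor]
\label{thm:floor}
There is a constant $C$, depending only on $K$ and $(L-V_0)_+/\sigma$, with the following property. If $\Omega(x_i,x_j)\geq\omega>0$ for every $j\neq i$, then in every auction equilibrium
\begin{equation}
 \Pi_i\geq\psi(\omega):=\sigma\exp\Bigl(-C\,\frac{\sigma^2}{\omega}\log\frac{2\sigma^2}{\omega}\Bigr).
 \label{eq:floor}
\end{equation}
In particular, every uncovered proposer earns a positive rent.
\end{theorem}

The criterion in~\cite{mprs} is that $\sum_k\min_{j\neq i}w_k[d_k(x_j)-d_k(x_i)]_+$ be positive. Theorem~\ref{thm:floor} exchanges the sum and the minimum, so a proposer may be ahead of different rivals at different sources. The proof looks at a simultaneous rally in the last increments that $i$ sees. Each rival misses part of the rally. Its probability is only exponentially small, so the doubly exponential ceiling still binds when it occurs.

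\begin{proof}
Put $v:=\omega/K$. Let $\mathcal K$ be the set of sources with $w_kt_{ik}\geq v$, and let $\kappa:=|\mathcal K|$. For $k\in\mathcal K$ define the window $[t_{ik}-v/w_k,\,t_{ik}]$, and let $Z_k$ be the increment of $N^k$ over it. Each rival $j$ has $w_k(t_{ik}-t_{jk})\geq v$ for some $k$. Thus $\kappa\geq1$, and each rival misses at least one entire window.

Take $\lambda\geq\max\{4K,L\}$ such that
\begin{equation}
 e^{\lambda^2/(4K^2)-1}\geq16K^2\lambda^2/\omega+3.
 \label{eq:lambda}
\end{equation}
Since $\omega\leq1$, we can take $\lambda^2=C_1\log(2/\omega)$, where $C_1$ depends only on $K$ and $L_+$. Define a probability measure $\Q$ by the $\Fscr_i$-measurable density
\[
 \Lambda:=\exp\sum_{k\in\mathcal K}\frac{4\lambda Z_k-8\lambda^2}{v},
 \qquad\text{for which}\qquad
 \E\Lambda^2=e^h,\quad h:=\frac{16\kappa\lambda^2}{v}\leq\frac{16K^2\lambda^2}{\omega}.
\]
Under $\Q$, each source is a Brownian motion plus a linear drift of total size $4\lambda$ across its window, if it has one. Let $\widetilde V$ and $\widetilde m$ be the value and the high-water mark with the drifts removed. Then
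\[
 V=\widetilde V+4\kappa\lambda,\qquad m_j\leq\widetilde m+4(\kappa-1)\lambda\quad(j\neq i).
\]

Consider the bid $b:=(4\kappa-1)\lambda\geq L$. If $\widetilde m\leq\lambda$, every rival has $m_j\leq b-2\lambda$. Hence $B_{-i}\geq b$ implies either $\widetilde m>\lambda$ or the event $O$ of Lemma~\ref{lem:ceiling}. Markov's inequality gives $\Q(\widetilde m>\lambda)\leq\sqrt K/\lambda\leq1/4$. By Cauchy--Schwarz and \eqref{eq:lambda},
\[
 \Q(O)\leq\bigl(e^h\,\PR(O)\bigr)^{1/2}\leq e^{-3/2}<1/4.
\]
So $\Q(B_{-i}<b)\geq1/2$. Let $\theta'$ be the probability that $i$ wins with the bid $b$, and let $U:=\E[\theta'(V-b)\mid\Fscr_i]$ be its interim profit. Then
\[
 \E[\Lambda U]=\E_{\Q}[\theta'(\widetilde V+\lambda)]\geq\lambda/2-1\geq\lambda/4.
\]

Proposer $i$ can bid $b$ when $U>0$ and abstain otherwise, so $\Pi_i\geq\E U_+$. The density $e^{-h}\Lambda^2$ doubles the drifts, and therefore
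\[
 \E[\Lambda^2U_+]\leq\E[\Lambda^2|V-b|]\leq e^h\bigl(1+(4\kappa+1)\lambda\bigr)\leq6K\lambda e^h.
\]
Cauchy--Schwarz now gives $(\lambda/4)^2\leq\E U_+\cdot6K\lambda e^h$. Thus $\Pi_i\geq e^{-h}/24$, which proves \eqref{eq:floor}.
\end{proof}

\section{Existence of auction equilibria}
\label{sec:existence}

\begin{theorem}[Existence]
\label{thm:existence}
For every $M\geq2$, every location profile, and every reserve $L\in[-\infty,\infty)$, there is a competitive auction equilibrium. In any such equilibrium, a proposer earns a positive rent if and only if it is uncovered.
\end{theorem}

The second sentence follows from Theorem~\ref{thm:floor}. For the first, we take a limit of finite auctions. Strategies along the sequence may coordinate on ever finer digits of shared increments, and a weak limit of each strategy would lose that coordination. We retain it as additional shared randomness, and then show that the Brownian paths already contain randomness of the required form.

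\subsection{Finite auctions}

Cut each path $N^k$ at the times $t_{ik}$ into \emph{pieces} of positive length. Piece $e$ consists of a normal increment $Z_e$ and an independent Brownian bridge. Let $J$ be the set of all pieces and all coins, with $Z_e:=0$ for a coin. Its elements are independent, and $V=V_0+\sum_eZ_e$. Let $J_i\subseteq J$ consist of the pieces that $i$ observes and its coin, and let $J_i^\circ$ be the same set without the coin.

Divide the proposers into \emph{teams}. There is one team for each maximal set among $J_1^\circ,\dots,J_M^\circ$. Its \emph{leaders} are the proposers who observe exactly that set. Every other proposer joins a team whose leaders cover it. Each covered proposer $i$ then has a leader $j\neq i$ in its team.

For large $\ell$, define a finite auction as follows. Round each $Z_e$ toward zero to a multiple of $1/\ell$ in $[-\ell,\ell]$, and let $V^\ell$ be the resulting value. A proposer's type is the list of rounded increments it observes. It may abstain or bid on a grid of mesh $\delta\leq1/\ell$. The grid starts at $\max\{L,-\ell\}$ and ends at its first point above $\max\{\ell,\max V^\ell\}$. Each team's highest bid receives an independent bonus, uniform on $[0,1/\ell]$, and the team with the highest total wins. The winner is drawn uniformly from that team's highest bidders and pays its own bid. Fix a Nash equilibrium of this finite game.

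Given the type of a team's leaders, let $G(a)$ be the team's expected profit when its highest bid is $a$. The members' bids are conditionally independent of each other, of the value, and of the other teams' bids. A member who bids $a$ therefore earns $G(a)$ times its chance of being selected within the team. Raising $a$ by $\delta$ changes the team's winning probability by at most $\ell\delta$. We can thus choose $\delta$ so small that $|G(a+\delta)-G(a)|\leq1/\ell$ for all strategies and types.

\begin{lemma}[Competition within teams]
\label{lem:teams}
Every type of a covered proposer earns at most $2/\ell$.
\end{lemma}

\begin{proof}
Suppose that a type of a covered proposer $i$ earns more. It never abstains. Let $a$ be its lowest bid, made with probability $q>0$, and let $j\neq i$ be a leader of its team. At some type of $j$ that refines the type of $i$, we have $G(a)>2/\ell$, and $i$ has a positive chance of being selected with the bid $a$. At that type $j$ sometimes bids at most $a$, and the remaining members all do so with some probability $\rho>0$. The equilibrium profit of $j$ is then at most $q\rho\,G(a)/2$. Since $G(a)>0$, the bid $a$ is not the top of the grid. Bidding $a+\delta$ gives $j$ at least $q\rho\,(G(a)-1/\ell)$, which is strictly more. This is a contradiction.
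\end{proof}

\begin{lemma}[Moment bounds]
\label{lem:moments}
The realized profits and the positive part of the highest bid $P$ are bounded in $L^3$, uniformly in $\ell$. If $L=-\infty$, so is $\min\{\ell,(-P)_+\}$.
\end{lemma}

The proof is in Appendix~\ref{app:moments}.

\subsection{The limit}

We use the following form of the Aldous--Hoover theorem~\cite[Corollary~7.23]{kallenberg}. Suppose that an array $(Y(\bn))_{\bn\in\N^J}$ takes values in a Polish space and that its law is invariant under separate permutations of each coordinate. Then, for some measurable $\Phi$, it has the same law as the array
\begin{equation}
 \Phi\bigl((\xi_{F,\bn_F})_{F\subseteq J}\bigr),\qquad\bn\in\N^J,
 \label{eq:AH}
\end{equation}
where $\bn_F$ is the restriction of $\bn$ to $F$ and the $\xi$'s are independent uniform variables.

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
Pass to a subsequence along which the bid vector converges in law in $[-\infty,\infty]^M$. Choose a countable dense set $\mathcal D\subset(L,\infty)$ that contains no atom of any limiting bid.

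\emph{Step 1: arrays of outcomes.} In auction $\ell$, let $\theta_i$ be the winning probability of $i$ given the bids, and let $g_i:=\theta_i(V^\ell-b_i)$. For $a\in\mathcal D$, let $g_i^a$ be the corresponding profit if $i$ switches to the lowest grid bid that is at least $a$. Set it to zero if there is no such bid. Let $u_i$ and $u_i^a$ be the expectations of $g_i$ and $g_i^a$ given the elements of $J_i$. Neither depends on the coin of $i$. For $u_i$, this is because all bids that a type uses earn the same profit. Equilibrium gives $u_i\geq\max\{0,u_i^a\}$.

Draw a sequence of independent copies of each element of $J$. For $\bn\in\N^J$, play the auction using copy $n_e$ of element $e$, and record
\[
 Y^\ell(\bn):=(Z_e,b_i,\theta_i,g_i,u_i,g_i^a,u_i^a)_{e,i,a}.
\]
These arrays are separately exchangeable, and they are tight by Lemma~\ref{lem:moments}. Let $Y$ be a subsequential limit in law. By Skorokhod's theorem, we may assume that the convergence is almost sure.

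By Lemma~\ref{lem:moments}, the limiting highest bid is below $+\infty$, and it is above $-\infty$ if $L=-\infty$. If $L$ is finite, abstention is isolated from all bids. A winner in auction $\ell$ bids within $1/\ell$ of the highest bid. In the limit, therefore, $\theta$ divides the right among the highest bidders, and
\begin{equation}
 g_i=\theta_i(V-b_i),\qquad g_i^a=(V-a)\one_{\{B_{-i}<a\}},\qquad u_i\geq\max\{0,u_i^a\}.
 \label{eq:limit}
\end{equation}
By Lemma~\ref{lem:teams}, $u_i=0$ if $i$ is covered.

\emph{Step 2: the limiting information.} Represent $Y$ by \eqref{eq:AH}, and write $\xi_F$ for the variables at one fixed index. For $A\subseteq J$ put $\xi^A:=(\xi_F)_{F\subseteq A}$. If $\bn$ and $\bn'$ agree exactly on $A$, then $Y(\bn)$ and $Y(\bn')$ are conditionally independent and identically distributed given $\xi^A$. A component that is equal at two such indices is thus a function of $\xi^A$. These equalities pass to the limit. Hence $b_i$ is a function of $\xi^{J_i}$, both $u_i$ and $u_i^a$ are functions of $\xi^{J_i^\circ}$, and $Z_e$ is a function of $\xi^{\{e\}}$.

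Now let $\bn$ and $\bn'$ agree exactly on $J_i$. In each finite auction,
\[
 \E\bigl[(g_i(\bn)-u_i(\bn))\,(g_i(\bn')-u_i(\bn'))\bigr]=0.
\]
The $L^3$ bounds carry this identity to the limit, where its left side equals $\E[(\E[g_i\mid\xi^{J_i}]-u_i)^2]$. The same argument applies to $g_i^a$. Thus
\begin{equation}
 u_i=\E[g_i\mid\xi^{J_i}],\qquad u_i^a=\E[g_i^a\mid\xi^{J_i}].
 \label{eq:interim}
\end{equation}
The copies of $Z_e$ in the array are independent with a fixed law. By the law of large numbers, $Z_e$ has that same law given almost every value of $\xi_\emptyset$. Fix a value of $\xi_\emptyset$ at which this holds for all $e$, the profits are integrable, and all the almost sure statements above hold.

\emph{Step 3: return to the Brownian paths.} From the bridge or coin $e$, extract independent uniform variables $U_{e,F}$, one for each set $F\ni e$. Use $U_{e,\{e\}}$ to draw $\xi_{\{e\}}$ from its conditional law given the actual increment $Z_e$. For $|F|\geq2$, put
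\[
 \xi_F:=\sum_{e\in F}U_{e,F}\pmod1.
\]
These variables have the required joint law with the increments. Proposer $i$ can compute $\xi_F$ whenever $F\subseteq J_i$, so $b_i$ is a strategy in the original auction. Moreover, $u_i$ and $u_i^a$ are $\Fscr_i$-measurable.

The remaining $\xi_F$ are jointly independent of everything that $i$ observes. This is clear for singletons. Each larger $F\not\subseteq J_i$ has a uniform summand $U_{e,F}$, with $e\notin J_i$, that is used nowhere else. Consequently \eqref{eq:interim} remains true when we condition on $\Fscr_i$ and the coin of $i$.

\emph{Step 4: the tie-breaking rule.} Let $\bar\theta$ be a Borel version of the expectation of $\theta$ given the paths and the bids. Replace it by the uniform rule on the null set where it is not a valid allocation. Let $\bar u_i(a)$ be the profit of $i$, given $\Fscr_i$, from bidding $a$ under $\bar\theta$. By \eqref{eq:interim},
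\[
 \bar u_i(b_i)=\E[g_i\mid\Fscr_i,b_i]=u_i\quad\text{almost surely}.
\]
Call a bid $a$ \emph{flagged} at a history of $i$ if $\bar u_i(a)>u_i$. Modify $\bar\theta$ so that, when exactly one submitted bid is flagged, it wins any tie. The prescribed bids are almost surely not flagged, so each proposer still earns $u_i\geq0$.

A unilateral deviation to an unflagged bid earns at most $u_i$. By \eqref{eq:limit} and \eqref{eq:interim}, a deviation to a flagged bid $a$ earns
\[
 \E\bigl[(V-a)\one_{\{B_{-i}\leq a\}}\mid\Fscr_i\bigr]=\lim_{a'\downarrow a,\ a'\in\mathcal D,\ a'>a}u_i^{a'}\leq u_i.
\]
We have an equilibrium in which covered proposers earn zero.
\end{proof}

\begin{remark}[Tie-breaking and ticks]
\label{rem:ticks}
The rule just constructed may depend on the source paths. We do not prove existence for continuous bids with uniform tie-breaking. That rule does suffice if $L$ is finite and bids lie on a grid $L,L+\tau,L+2\tau,\dots$ with $0<\tau\leq\sigma$. Run Steps 1--3 on this grid, with no teams or bonuses, and let $\mathcal D$ be the grid. The uniform rule is continuous on discrete bids, so both $g_i$ and $g_i^a$ converge to the profits under that rule. The resulting equilibrium need not be competitive. Theorem~\ref{thm:floor} still applies, since increasing $\lambda$ by at most one puts $b$ on the grid. Hence Theorems~\ref{thm:coverage} and~\ref{thm:hull}(a) apply as well.
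\end{remark}

\section{Finitely many sites}
\label{sec:finite}

Suppose that $\Xscr$ is a finite set of at least two sites, such as the available data centers. Sites with identical delays count as one. Put
\[
 n:=|\Escr|,\qquad\omega_*:=\min\{\Omega(s,y):s\in\Escr,\ y\neq s\}>0,\qquad A:=\log\frac{3\sigma}{\psi(\omega_*)}.
\]
None of these depends on $M$.

\begin{theorem}[Uniform geography]
\label{thm:uniform}
Let $L\in[-\infty,\infty)$. For every $M\geq2$ there is a symmetric location equilibrium with a competitive continuation. If $M>|\Xscr|$, then every such equilibrium $p$ satisfies, with $\varepsilon:=A/(M-1)$,
\begin{equation}
 \frac1n-\frac{|\Xscr|}{n}\,\varepsilon\leq p_s\leq\frac1n+\varepsilon\quad(s\in\Escr),
 \qquad p_r\leq\varepsilon\quad(r\notin\Escr).
 \label{eq:uniform}
\end{equation}
Total expected proposer profit is at most $3\sigma M(1-1/|\Xscr|)^{M-1}$.
\end{theorem}

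\begin{proof}
By Theorem~\ref{thm:existence}, choose a competitive equilibrium for one ordering of each multiset of sites, and relabel it for the other orderings. Proposers who share a site all earn zero, so the location game is symmetric. It is also finite, and so has a symmetric equilibrium~\cite{nash}.

Now let $M>|\Xscr|$, take any symmetric equilibrium $p$ with a competitive continuation, and fix a proposer. At an efficient site $s$ it is alone with probability $(1-p_s)^{M-1}$, and it then earns at least $\psi(\omega_*)$ by Theorem~\ref{thm:floor}.

For any site $r$, let $\cov(r)$ be the set of sites that cover $r$, including $r$ itself. The proposer earns zero at $r$ if any rival is in $\cov(r)$. It never earns more than $3\sigma$, because some two proposers share a site and Lemma~\ref{lem:cap} applies. If $p_r>0$, then $r$ is a best response, so for every $s\in\Escr$,
\begin{equation}
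 \psi(\omega_*)(1-p_s)^{M-1}\leq3\sigma\bigl(1-p(\cov(r))\bigr)^{M-1}.
 \label{eq:compare}
\end{equation}
Taking roots gives $1-p(\cov(r))\geq e^{-\varepsilon}(1-p_s)\geq1-p_s-\varepsilon$. That is,
\[
 p(\cov(r))\leq p_s+\varepsilon.
\]

In particular, $p_r\leq p_s+\varepsilon$ for all $r\in\Xscr$ and $s\in\Escr$. The least popular efficient site has share at most $1/n$, which gives the upper bound on $\Escr$. If $r\notin\Escr$ and $p_r>0$, choose $s\in\Escr$ covering $r$. Then $p_r+p_s\leq p_s+\varepsilon$, so $p_r\leq\varepsilon$. Summing over all sites gives $1\leq np_s+|\Xscr|\varepsilon$ for every $s\in\Escr$, which is the lower bound. Finally, some site $r$ has $p_r\geq1/|\Xscr|$, and the right side of \eqref{eq:compare} at that site bounds each proposer's payoff.
\end{proof}

The case of two sites, both efficient, shows how the variances drop out. If $c_s$ is the rent of a lone proposer at site $s$, indifference gives $p_1/p_2=(c_1/c_2)^{1/(M-1)}$. A site that is a hundred times as profitable attracts about $58\%$ of the proposers when $M=16$.

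With two proposers, separation comes at the seller's expense~\cite{mprs}. Theorem~\ref{thm:uniform} shows that this cost disappears with many. Each efficient site then almost always has two proposers, who compete its rent away. How widely the proposers spread depends only on the frontier, which can be very large.

\begin{corollary}[The globe]
\label{cor:globe}
Let the sites and sources lie on a sphere, with delays equal to great-circle distances. If no closed hemisphere contains all the sources, then every site is efficient. Every symmetric equilibrium with a competitive continuation then gives each site a share $1/|\Xscr|+O(1/M)$.
\end{corollary}

\begin{proof}
View the sites and the sources $z_k$ as unit vectors. If $y$ covers $x$, then $\langle z_k,y-x\rangle\geq0$ for every $k$. Unless $y=x$, this places all the sources in a closed hemisphere. Now apply Theorem~\ref{thm:uniform}.
\end{proof}

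Four sources can meet this condition, and three of them may be arbitrarily weak. Protocol rules can also shrink the frontier. If all bids must reach one auctioneer, its location covers every other under the effective delays of~\cite[Section~6]{mprs}. Then $n=1$, and adding proposers concentrates them at sites with those delays.

The same results describe pure equilibria, for any compact $\Xscr$.

\begin{corollary}[Pure equilibria]
\label{cor:pure}
Fix a competitive continuation, and let $n\leq\infty$ be the number of efficient delay vectors. In a pure location equilibrium, either no proposer is covered or all $n$ vectors are occupied. If $M\leq n$, no proposer is covered, so locations are pairwise distinct. If $M\geq2n$, every profile with at least two proposers at each efficient vector is an equilibrium.
\end{corollary}

\begin{proof}
A covered proposer earns zero, and would earn a positive rent at a vacant efficient vector. If $M\leq n$ and all $n$ vectors are occupied, then the proposers hold distinct efficient vectors and none is covered. In the last case, every proposer is covered both before and after any move of its own.
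\end{proof}

Two distinct sources in a convex region already give $n=\infty$. The condition $K\geq M$ of~\cite{mprs} is then not needed for distinct locations. When $M\geq2n$, pure equilibria can be lopsided, because the surplus proposers earn zero everywhere. Random selection of proposers removes this indifference.

\begin{remark}[Sampled validators]
Let $\Xscr$ and $L$ be finite. Suppose that $N$ validators choose sites, that each then becomes a proposer independently with probability $\rho\in(0,1)$, and that bidding is competitive. Consider a pure equilibrium with $N_s$ validators at site $s$. For occupied $r$ and efficient $s\neq r$, the comparison \eqref{eq:compare} becomes
\[
 c\,(1-\rho)^{N_s}\leq R\,(1-\rho)^{N_{\cov(r)}-1},
\]
where $c>0$ is the smaller of $\psi(\omega_*)$ and the least monopoly profit at an efficient site. Hence \eqref{eq:uniform} holds for the shares $N_s/N$, with $\varepsilon=1/N+\log(R/c)/(\rho N)$.
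\end{remark}

\section{A continuum of locations}
\label{sec:continuum}

In a continuum, proposers can avoid being covered while remaining arbitrarily close together. The rent floor prevents them from all doing so in one place. Throughout this section, $L$ is finite and $R=\E(V-L)_+$.

\begin{theorem}[Coverage in every equilibrium]
\label{thm:coverage}
Take any continuation and any pure or mixed location equilibrium. For every $y\in\Xscr$ and $0<\omega\leq\sigma^2$,
\[
 \PR\Bigl(\min_j\Omega(y,x_j)\geq\omega\Bigr)\leq\frac{R}{M\psi(\omega)}.
\]
In pure equilibria, $\max_y\min_j\Omega(y,x_j)=O(\log\log M/\log M)$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:cap}, some proposer's equilibrium payoff is at most $R/M$. If it moves to $y$, Theorem~\ref{thm:floor} gives it at least $\psi(\omega)$ whenever every rival $j$ has $\Omega(y,x_j)\geq\omega$. Its profit is otherwise nonnegative. This proves the first claim. In a pure equilibrium the probability is zero whenever $\psi(\omega)>R/M$, and \eqref{eq:floor} gives the rate.
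\end{proof}

For Euclidean delays we can identify the limiting set. Let $\Xscr\subset\R^d$ contain the convex hull $\Hscr$ of the source sites $z_1,\dots,z_K$, which are not all equal, and let $d_k(x)=|x-z_k|$. With $M$ proposers, restrict locations to a closed set $\Xscr_M\subseteq\Xscr$, and assume that $\max_{y\in\Hscr}\operatorname{dist}(y,\Xscr_M)\to0$. This allows $\Xscr_M=\Xscr$. It also allows finite grids refined at any speed, on which equilibria exist by Theorem~\ref{thm:uniform}.

\begin{theorem}[The convex hull]
\label{thm:hull}
Take a sequence of location equilibria with $M\to\infty$, and fix $\epsilon>0$.
\begin{enumerate}
\item[(a)] With probability $1-O(1/M)$, every point of $\Hscr$ is within $\epsilon$ of a proposer.
\item[(b)] If the equilibria are symmetric and the continuations are competitive, then for large $M$ every proposer is almost surely within $\epsilon$ of $\Hscr$.
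\end{enumerate}
Under the assumptions of (b), the set of proposer locations therefore converges in probability to $\Hscr$ in Hausdorff distance.
\end{theorem}

\begin{proof}
Write $y\in\Hscr$ as a convex combination $\sum_k\alpha_kz_k$. For every $x$,
\[
 \sum_k\alpha_k\bigl(d_k(x)^2-d_k(y)^2\bigr)=|x-y|^2.
\]
Delays are at most $T$, so $\Omega(y,x)\geq\underline w\,|x-y|^2/(2T)$, where $\underline w:=\min_kw_k$. Fix a small $r>0$ and put $c:=\psi(\underline wr^2/(4T))$. Take a proposer whose payoff $\pi$ is at most $R/M$. It can move to the point of $\Xscr_M$ nearest to $y$, and $\Omega$ is Lipschitz. For large $M$, Theorem~\ref{thm:floor} therefore gives
\begin{equation}
 \pi\geq c\,\PR\bigl(\text{no rival is in the open ball }B(y,r)\bigr)\qquad\text{for all }y\in\Hscr.
 \label{eq:ball}
\end{equation}
Part (a) follows by taking $r\leq\epsilon/2$ and summing over a finite $r$-net of $\Hscr$.

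For (b), choose $r$ with $3r\leq\epsilon^2/(2T)$ and $4r\leq\operatorname{diam}\Hscr$. Suppose that the proposer has a best response $x$ at distance at least $\epsilon$ from $\Hscr$. Let $y$ be the projection of $x$ onto $\Hscr$. Then $d_k(x)^2\geq d_k(y)^2+\epsilon^2$, so $d_k(x)\geq d_k(y)+3r$ for every $k$. Choose $y'\in\Hscr$ with $|y-y'|=2r$. The balls $B(y,r)$ and $B(y',r)$ are disjoint, and every location in either one covers $x$.

Let $q$ be the total equilibrium probability of the two balls. Competitiveness gives $\pi\leq R(1-q)^{M-1}$. One ball has probability at most $q/2$, so \eqref{eq:ball} gives $\pi\geq c(1-q/2)^{M-1}>0$. Hence
\[
 \pi^2\geq c^2(1-q)^{M-1}\geq c^2\pi/R.
\]
This contradicts $\pi\leq R/M$ once $M>R^2/c^2$. Almost every location in the equilibrium distribution is a best response, which proves (b).
\end{proof}

Two limitations remain. In a continuum we identify the region that proposers occupy, but not their density on it, and we establish existence of location equilibria only on finite grids. Also, the constants come from rare rallies and are large, so the bounds describe many proposers and give little information about small committees. The rents that equalize shares in Theorem~\ref{thm:uniform} are exponentially small, and differences in operating costs between sites, which the model omits, could outweigh them.

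\begin{thebibliography}{99}
\small
\bibitem{babel} K. Babel, J. Milionis, and E. Xue. On the geographic incentives of multiple concurrent proposers. arXiv:2609.33958, 2026.
\bibitem{bbm} D. Bergemann, B. Brooks, and S. Morris. First-price auctions with general information structures: Implications for bidding and revenue. \emph{Econometrica} 85, 2017.
\bibitem{cairoli} R. Cairoli. Une in\'egalit\'e pour martingales \`a indices multiples et ses applications. \emph{S\'eminaire de Probabilit\'es IV}, 1970.
\bibitem{emw} R. Engelbrecht-Wiggans, P. Milgrom, and R. Weber. Competitive bidding and proprietary information. \emph{Journal of Mathematical Economics} 11, 1983.
\bibitem{fox} E. Fox, M. Pai, and M. Resnick. Censorship resistance in on-chain auctions. \emph{Advances in Financial Technologies}, 2023.
\bibitem{garimidi} P. Garimidi, J. Neu, and M. Resnick. Multiple concurrent proposers: Why and how. Preprint, 2025.
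\bibitem{hp} P. Hagelstein and I. Parissis. Solyanik estimates in harmonic analysis. arXiv:1310.3771, 2013.
\bibitem{jssz} M. Jackson, L. Simon, J. Swinkels, and W. Zame. Communication and equilibrium in discontinuous games of incomplete information. \emph{Econometrica} 70, 2002.
\bibitem{kallenberg} O. Kallenberg. \emph{Probabilistic Symmetries and Invariance Principles}. Springer, 2005.
\bibitem{lauermann} S. Lauermann and A. Speit. Bidding in common-value auctions with an unknown number of competitors. \emph{Econometrica} 91, 2023.
\bibitem{mw82} P. Milgrom and R. Weber. The value of information in a sealed-bid auction. \emph{Journal of Mathematical Economics} 10, 1982.
\bibitem{mw85} P. Milgrom and R. Weber. Distributional strategies for games with incomplete information. \emph{Mathematics of Operations Research} 10, 1985.
\bibitem{mprs} C. Moallemi, M. Pai, D. Robinson, and C. Schlegel. The geography of (concurrent) block proposing. arXiv:2610.18812, 2026.
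\bibitem{nash} J. Nash. Non-cooperative games. \emph{Annals of Mathematics} 54, 1951.
\bibitem{nunez} M. N\'u\~nez and M. Scarsini. Large spatial competition. In \emph{Spatial Interaction Models}. Springer, 2017.
\bibitem{olszewski} W. Olszewski and R. Siegel. Equilibrium existence in games with ties. \emph{Theoretical Economics} 18, 2023.
\bibitem{oz} B. \"Oz, F. Wu, L. Correia, S. Yang, B. Mazorra, and S. Leonardos. The price of decentralization in block building. arXiv:2606.01874, 2026.
\bibitem{renyzamir} P. Reny and S. Zamir. On the existence of pure strategy monotone equilibria in asymmetric first-price auctions. \emph{Econometrica} 72, 2004.
\bibitem{simonzame} L. Simon and W. Zame. Discontinuous games and endogenous sharing rules. \emph{Econometrica} 58, 1990.
\bibitem{simon} R. S. Simon. Games of incomplete information, ergodic theory, and the measurability of equilibria. \emph{Israel Journal of Mathematics} 138, 2003.
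\end{thebibliography}

\appendix

\section{Proof of Proposition~\ref{prop:covered}}
\label{app:covered}

Call the proposers that $j$ covers, including $j$, \emph{insiders}, and let $B$ be the highest bid of the others. Given $\Fscr_j$, the insiders' bids are independent of each other and of $(V,B)$. Using regular conditional distributions, define the right-continuous function
\[
 G(a):=\E[(V-a)\one_{\{B\leq a\}}\mid\Fscr_j].
\]
At almost every history, almost every bid that a proposer uses is an interim best response.

Suppose that the interim profit of $i$ is positive on a set of histories of positive probability. At such a history it never abstains. Let $a\geq L$ be the minimum of the support of its bid, and let $q$ be the probability that it bids exactly $a$.

We claim that its interim profit is $\E[s\,G(a)\mid\Fscr_i]$, where $s\geq0$ is $\Fscr_j$-measurable and vanishes unless the other insiders all bid at most $a$ with positive conditional probability. If $q>0$, the hypothesis implies that $B$ has no conditional atom at $a$. The claim then holds with $s$ equal to the chance that $i$ is selected among the insiders when it bids $a$. If $q=0$, take optimal bids decreasing strictly to $a$. Dominated convergence gives the claim, with $s$ equal to the probability that the other insiders all bid at most $a$.

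With positive probability, therefore, $j$ has a history at which $s>0$ and $G(a)>0$. Let $\rho>0$ be the conditional probability that the insiders other than $i$ and $j$ all bid at most $a$. Since $j$ sometimes bids at most $a$, its interim profit is at most $q\rho\,G(a)/2$. Take $a'$ slightly above $a$ and not a conditional atom of $B$. Bidding $a'$ gives $j$ at least
\[
 \PR(b_i<a'\mid\Fscr_i)\,\rho\,G(a').
\]
This is positive and tends to $q\rho\,G(a)$ as $a'\downarrow a$. It is a profitable deviation whether $q=0$ or $q>0$, a contradiction.

For the last statement of the proposition, a proposer that $j$ does not cover has different information from $i$. \qed

\section{Proof of Lemma~\ref{lem:moments}}
\label{app:moments}

The rounded values $V^\ell$ are bounded in $L^3$. Let $X$ be the price paid, with $X=0$ if there is no sale. Each bid that a type uses earns a nonnegative profit, so $\E[\theta_i(V^\ell-b_i)(b_i)_+^2]\geq0$. Summing over $i$ gives $\E X_+^3\leq\E[V^\ell X_+^2]$. H\"older's inequality then gives $\|X_+\|_3\leq\|V^\ell\|_3$. Since $P_+\leq X_++1$, this proves the lemma for finite $L$.

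Let $L=-\infty$. Put $S:=\min\{\ell,(-P)_+\}$ and $\bar V:=1+|V^\ell|$, and fix $0<s<\ell$. Choose a grid bid in $(-s+1/\ell,\,-s+1]$. Proposer $i$ could switch to it whenever it had planned $b_i<-s$, including abstention. On $\{S>s\}$ it would win for sure and earn at least $s-\bar V$. Elsewhere the new bid loses at most $(\bar V-s)_+$.

In equilibrium, a win with a bid below $-s$ implies $S>s-1$ and earns at most $S+\bar V$. Adding the $M$ incentive constraints gives
\[
 M\,\E[s-\bar V;\,S>s]-M\,\E(\bar V-s)_+\leq\E[S+\bar V;\,S>s-1].
\]
Multiply by $s$ and integrate over $0<s<\ell$:
\[
 M\,\E\Bigl[\frac{S^3}{3}-\frac{\bar VS^2}{2}-\frac{\bar V^3}{6}\Bigr]\leq\frac12\,\E\bigl[(S+\bar V)(S+1)^2\bigr].
\]
Since $M/3>1/2$, H\"older's inequality yields $\|S\|_3^3\leq C'(1+\|S\|_3^2)$, with $C'$ independent of $\ell$. Thus $S$ is bounded in $L^3$. Finally $(-X)_+\leq S+1$, so the realized profits are bounded in $L^3$ as well. \qed

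\end{document}
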